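\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{center}
{\sc \Large The Affine Invariant $k$-Nearest Neighbor
\medskip

Estimate Is Consistent for Every Density,
\medskip

but Not Universally}
\medskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent {\rm We study the $k$-nearest neighbor regression estimate in which the distance between two points of $\mathbb R^d$ is the number of sample hyperplanes separating them. Biau, Devroye, Dujmovi\'c, and Krzy\.zak proved its pointwise $L_p$ consistency when the input has a density, the response is bounded, and the regression function is almost everywhere continuous. We prove it for every density and every response with a finite $p$-th moment, and we obtain strong global consistency for bounded responses. We then show that, in every dimension $d\geq 2$, the estimate is not universally consistent. It can fail for a noiseless binary response and an input distribution of full Hausdorff dimension. Moreover, even with a density, no moment condition on the response ensures global $L_1$ consistency.
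\medskip

\noindent \emph{Index Terms} --- Regression function estimation, Nearest neighbor methods, Affine invariance, Universal consistency, Random hyperplanes.
\medskip

\noindent \emph{2020 Mathematics Subject Classification}: 62G08, 62G20, 60D05.}
\end{abstract}

\section{Introduction}
A nearest neighbor method needs a distance. When the coordinates of the input are measured in unrelated units, there is little reason to prefer the Euclidean one, and it is attractive to let the data supply a distance that is the same in every affine coordinate system. One then has to ask how much of the distribution-free theory of nearest neighbors survives. We answer this question for the estimate of Biau, Devroye, Dujmovi\'c, and Krzy\.zak \cite{BDDK}, whose distance counts separating hyperplanes.
\medskip

Let $(\bX,Y),(\bX_1,Y_1),(\bX_2,Y_2),\hdots$ be independent and identically distributed in $\mathbb R^d\times\mathbb R$, with $\mathbb E|Y|<\infty$. Write $\mu$ for the distribution of $\bX$ and $r(\bx)=\mathbb E[Y|\bX=\bx]$ for the regression function. A $k$-nearest neighbor ($k$-NN) estimate ranks the first $n$ observations by their distance to $\bx$, as $(\bX_{(i)}(\bx),Y_{(i)}(\bx))$, $1\leq i\leq n$, and returns
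\begin{equation}
\label{estimate}
r_n(\bx)=\frac{1}{k_n}\sum_{i=1}^{k_n}Y_{(i)}(\bx).
\end{equation}
For the Euclidean norm $\|.\|$, with suitable tie-breaking, three classical results hold for every $\mu$ as soon as $k_n\to\infty$ and $k_n/n\to0$. If $\mathbb E|Y|^p<\infty$, then $\mathbb E|r_n(\bX)-r(\bX)|^p\to0$ (Stone \cite{Stone}), and $\mathbb E|r_n(\bx)-r(\bx)|^p\to0$ at $\mu$-almost all $\bx$ (Devroye \cite{Dev81}). If $Y$ is bounded, then $\int|r_n-r|\dd\mu\to0$ with probability 1 (Devroye, Gy\"orfi, Krzy\.zak, and Lugosi \cite{DGKL}).
\medskip

Much less is known for the hyperplane distance. This distance is the lift-interdirection of Oja and Paindaveine \cite{OP}, and the idea of using it in a nearest neighbor rule goes back to Devroye, Gy\"orfi, and Lugosi \cite[Section 11.6]{DGL}. The main theorem of \cite{BDDK} gives pointwise, and hence global, $L_p$ consistency under three assumptions: $\bX$ has a density, $Y$ is bounded, and $r$ is $\mu$-almost everywhere continuous. Universal consistency is left unsettled there, and we know of no later improvement. The depth-based affine invariant classifiers of Paindaveine and Van Bever \cite{PVB} were likewise proved consistent for almost everywhere continuous class densities. Hatko \cite{Hatko} obtained universal consistency for certain families of random norms, but these have to be independent of the sample being ranked.
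\medskip

We show that, for the hyperplane distance, the theorems of \cite{Dev81} and \cite{DGKL} quoted above hold for every $\mu$ with a density. For $d\geq2$, both fail without a density, and Stone's theorem fails even with one. The results are stated in Section 2. Sections 3 and 4 contain the proofs of the positive and of the negative results, and the supporting lemmas are postponed to Section 5.
\medskip

Our positive results combine the Lebesgue point method of \cite{Dev81} and the bounded difference method of \cite{DGKL} with a two-sided comparison between the hyperplane distance and the Euclidean one. The negative results use a mechanism that is familiar in abstract metric spaces: a star with many leaves, each closer to a light hub than to any other leaf. Such configurations underlie the work of Preiss \cite{Preiss} on differentiation of measures and the inconsistency examples of C\'erou and Guyader \cite{CG} and Collins, Kumari, and Pestov \cite{CKP}. Recently, Gy\"orfi, Pestov, Walk, and Weiss \cite{GPWW} used a star-shaped space to make $k$-NN regression diverge for a response with all moments finite. In those examples the metric space can be chosen freely. Here the metric is generated by $\mu$, and the main task is to build a distribution that creates its own stars.

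\section{The estimate and its consistency}
Let $\mathcal P$ be the set of probability measures on $\mathbb R^d$ that give zero mass to every hyperplane. These are exactly the distributions whose samples are in general position with probability 1. We assume throughout that $\mu\in\mathcal P$ and $n>d$. Any $d$ observations then span a hyperplane $\mathcal H(\bX_{i_1},\hdots,\bX_{i_d})$, and the empirical distance is
$$\rho_n(\bx,\by)=\sum_{1\leq i_1<\hdots<i_d\leq n}\mathbf 1_{\{\mathcal H(\bX_{i_1},\hdots,\bX_{i_d})\text{ strictly separates }\bx\text{ and }\by\}}.$$
From now on, $r_n$ is the estimate (\ref{estimate}) with the observations ranked by $\rho_n(\bx,\bX_i)$. Counting also the hyperplanes through $\bX_i$ would add $\binom{n-1}{d-1}$ to each of these distances and leave the ranking unchanged. Ties may be broken by any measurable rule based on $\bx,\bX_1,\hdots,\bX_n$. If they are broken by indices, $r_n$ is affine invariant.
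\medskip

Each of the two cases of our first theorem contains the main theorem of \cite{BDDK}.
\begin{theo}[Pointwise $L_p$ consistency]
\label{pointwise}
Let $p\geq1$, $k_n\to\infty$ and $k_n/n\to0$. Suppose that either
\begin{enumerate}
\item[$(i)$] $\bX$ has a density and $\mathbb E|Y|^p<\infty$; or
\item[$(ii)$] $\mu\in\mathcal P$, $Y$ is bounded, and $r$ is $\mu$-almost everywhere continuous.
\end{enumerate}
Then $\mathbb E|r_n(\bx)-r(\bx)|^p\to0$ for $\mu$-almost all $\bx$.
\end{theo}
The same conditions on $k_n$ give almost sure convergence of the integrated error.
\begin{theo}[Strong consistency]
\label{strong}
Let $k_n\to\infty$ and $k_n/n\to0$. If $\bX$ has a density and $\mathbb E|Y|<\infty$, then
$$\int\min\left(|r_n-r|,1\right)\dd\mu\to0\quad\mbox{with probability 1}.$$
\end{theo}
\begin{cor}[Global $L_p$ consistency]
\label{global}
Let $k_n\to\infty$ and $k_n/n\to0$. If $\bX$ has a density and $Y$ is bounded, then, for all $p\geq1$, $\int|r_n-r|^p\dd\mu\to0$ with probability 1 and in expectation.
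\end{cor}
In particular, for binary $Y$, the classifier $\mathbf 1_{\{r_n>1/2\}}$ is strongly consistent whenever $\bX$ has a density.
\medskip

Theorem \ref{pointwise} allows us to drop either the continuity or the density. For $d=1$ both can be dropped, since $\rho_n$ depends only on the order of the points and the probability integral transform makes $\mu$ uniform. In no other dimension is this possible.
\begin{theo}[Failure of universal consistency]
\label{singular}
Let $d\geq2$, $0<\varepsilon<1$, and let $(k_n)$ be any sequence of positive integers with $k_n/n\to0$. There exist $\mu\in\mathcal P$ and a compact set $A_\infty$ with $\mu(A_\infty)\geq1-\varepsilon$ such that, for $Y=r(\bX)=\mathbf 1_{\{\bX\notin A_\infty\}}$,
$$\limsup_{n\to\infty}\,\inf_{\bx\in A_\infty}\mathbb E|r_n(\bx)-r(\bx)|=1.$$
In particular, $\limsup_n\mathbb E|r_n(\bX)-r(\bX)|\geq1-\varepsilon$. The measure $\mu$ vanishes on all sets of Hausdorff dimension less than $d$. Given a gauge function $\gamma$ with $\gamma(s)/s^d\to\infty$ as $s\downarrow0$, it can also be made to vanish on all sets of zero $\gamma$-Hausdorff measure.
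\end{theo}
Thus the error probability of the classifier can be close to 1 along a subsequence although the Bayes error is 0. Also, absolute continuity with respect to the Lebesgue measure cannot be relaxed to absolute continuity with respect to any of these larger Hausdorff measures. The other assumption of Corollary \ref{global} cannot be replaced by a moment condition, however strong.
\begin{theo}[Unbounded responses]
\label{unbounded}
Let $d\geq2$, let $\Phi:[0,\infty)\to[0,\infty)$ be any function, and let $(k_n)$ be any sequence of positive integers with $k_n/n\to0$. There is a pair $(\bX,Y)$ such that $\bX$ has a density, $Y=r(\bX)\geq0$, $\mathbb E[Y+\Phi(Y)]<\infty$, and
$$\limsup_{n\to\infty}\mathbb E|r_n(\bX)-r(\bX)|=\infty.$$
\end{theo}
In both theorems, the distribution built for $(k_n)$ works simultaneously for all nondecreasing sequences $(k'_n)$ with $k'_n/n\to0$, including the constant ones. Theorem \ref{unbounded} also shows that Stone's domination condition, $\mathbb E[k_n^{-1}\sum_{i\leq k_n}g(\bX_{(i)}(\bX))]\leq C\,\mathbb Eg(\bX)$ for all $g\geq0$, can fail even if $C$ is allowed to depend on the density.

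\section{Proof of the consistency theorems}
We write $\mathcal B_{\bx,s}$ for the closed Euclidean ball with center $\bx$ and radius $s$, $V_d$ for the volume of the unit ball ($V_0=1$), and $f$ for the density of $\mu$ when there is one. Put $\mathcal H=\mathcal H(\bX_1,\hdots,\bX_d)$. The population version of $\rho_n$ is
$$\rho_\mu(\bx,\by)=\mathbb P\{\mathcal H\mbox{ strictly separates }\bx\mbox{ and }\by\},$$
an instance of Busemann's construction of projective metrics \cite{Busemann}. It is continuous (Lemma \ref{continuity}), and $\rho_\mu(\bx,\cdot)$ is nondecreasing along each ray from $\bx$. For $a>0$, let $\mathcal E_n(\bx,a)$ be the event that, for all $i,j\leq n$,
$$\rho_\mu(\bx,\bX_i)\leq a\ \mbox{ and }\ \rho_\mu(\bx,\bX_j)\geq 4a/3\quad\mbox{imply}\quad\rho_n(\bx,\bX_i)<\rho_n(\bx,\bX_j).$$
Given $\bX_i$, the ratio $\rho_n(\bx,\bX_i)/\binom{n-1}{d}$ is a $U$-statistic of the other observations, with mean $\rho_\mu(\bx,\bX_i)$. Hence, by Lemma \ref{ustat} and the union bound,
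\begin{equation}
\label{order}
\mathbb P\{\mathcal E_n(\bx,a)^c\}\leq n\exp\left(-\frac{na}{216d}\right).
\end{equation}
If $\mu$ has a density, Lemmas \ref{upper} and \ref{lower} and the Lebesgue differentiation theorem provide, for $\mu$-almost all $\bx$, constants $0<c_1\leq C_1$ and $c_2>0$ such that
\begin{equation}
\label{regular}
\begin{array}{ll}
\mathbb P\{\mathcal H\cap\mathcal B_{\bx,s}\neq\emptyset\}\leq C_1s&\mbox{for all }s>0,\\[3pt]
\rho_\mu(\bx,\by)\geq c_1\min(\|\by-\bx\|,1)&\mbox{for all }\by\in\mathbb R^d,\\[3pt]
\mu(\mathcal B_{\bx,s})\geq c_2s^d&\mbox{for all }0<s\leq1.
\end{array}
\end{equation}

\paragraph{Localization of the neighbors.} At such a point, the neighbors lie at Euclidean distance of order $(k/n)^{1/d}$, with an exponential tail.
\begin{pro}
\label{tail}
If $\bx$ satisfies (\ref{regular}), there are constants $c,C>0$ such that, for all $n>d$, all $i,k\leq n$, and $\mu$-almost all $\by$,
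\begin{align*}
&\mathbb P\{\bX_i\mbox{ is among the $k$ nearest neighbors of }\bx\,|\,\bX_i=\by\}\\
&\quad\leq C\exp\left(-c\,\frac nk\min(\|\by-\bx\|^d,1)\right).
\end{align*}
\end{pro}
{\bf Proof of Proposition \ref{tail}}\quad Set $s=\min(\|\by-\bx\|,1)$, $a=c_1s/2$, and $\mathcal B=\mathcal B_{\bx,a/(2C_1)}$. Suppose first that $ns^d\geq C_2k$. Then $ns\geq C_2$ as well, so that, if the constant $C_2$ is large enough,
$$\frac{d}{n-d}\leq\frac{d(d+1)}{n}\leq\frac{7a}{12}\quad\mbox{and}\quad(n-1)\mu(\mathcal B)\geq2k.$$
Among the hyperplanes spanned by observations other than $\bX_i$, let $U$ be the proportion that strictly separate $\bx$ and $\by$, and $U'$ the proportion that meet $\mathcal B$. By (\ref{regular}), $\mathbb EU\geq2a$ and $\mathbb EU'\leq a/2$. Consider the event that $U>7a/6$, that $U'<7a/12$, and that $\mathcal B$ contains at least $k$ observations other than $\bX_i$. By Lemma \ref{ustat} and Chernoff's bound, it fails with probability at most
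$$2e^{-na/(432d)}+e^{-(n-1)\mu(\mathcal B)/8}\leq3e^{-cns^d}$$
for some constant $c>0$. Exactly $\frac{d}{n-d}\binom{n-1}{d}$ sample hyperplanes pass through $\bX_i$. So, on this event, every $\bX_j\in\mathcal B$ satisfies
$$\rho_n(\bx,\bX_j)\leq\binom{n-1}{d}\left(U'+\frac{d}{n-d}\right)<\binom{n-1}{d}U=\rho_n(\bx,\bX_i),$$
and $\bX_i$ is not selected. When $ns^d<C_2k$, the claim is trivial with $C=3e^{cC_2}$.
\hfill $\blacksquare$

\paragraph{Proof of Theorem \ref{pointwise}.} We begin with case $(i)$. Let $\bx$ satisfy (\ref{regular}), let $g\geq0$ be $\mu$-integrable, and put $G(s)=\int_{\mathcal B_{\bx,s}}g\dd\mu$ and $\lambda=n/k_n$. By Proposition \ref{tail} and Fubini's theorem,
$$\mathbb E\left[\frac1{k_n}\sum_{i=1}^{k_n}g(\bX_{(i)}(\bx))\right]\leq C\lambda\int_0^\infty e^{-v}\,G\left(\Big(\frac{v}{c\lambda}\Big)^{1/d}\right)\dd v+C\lambda e^{-c\lambda}\int g\dd\mu.$$
If $G(s)/s^d$ has a finite limit as $s\downarrow0$, then it is bounded on $(0,\infty)$. Since $\lambda\to\infty$, dominated convergence gives
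\begin{equation}
\label{domination}
\limsup_{n\to\infty}\mathbb E\left[\frac1{k_n}\sum_{i=1}^{k_n}g(\bX_{(i)}(\bx))\right]\leq\frac Cc\,\lim_{s\downarrow0}\frac{G(s)}{s^d}.
\end{equation}
For each integer $N$, let $r^N$ and $r_n^N$ be the regression function and the estimate for the response $Y\mathbf 1_{\{|Y|\leq N\}}$, and let $g_N(\by)=\mathbb E[|Y|^p\mathbf 1_{\{|Y|>N\}}|\bX=\by]$. For $\mu$-almost all $\bx$, we have $g_N(\bx)\to0$ and $r^N(\bx)\to r(\bx)$ as $N\to\infty$. By the differentiation theorem \cite[Chapter 2]{Mattila}, we also have, for $\mu$-almost all $\bx$ and all $N$, as $s\downarrow0$,
$$\frac1{s^d}\int_{\mathcal B_{\bx,s}}g_N\dd\mu\to V_df(\bx)g_N(\bx),\qquad\frac1{s^d}\int_{\mathcal B_{\bx,s}}|r^N-r^N(\bx)|\dd\mu\to0.$$
Fix an $\bx$ with all these properties. The responses are independent given the $\bX_i$'s, so
$$\mathbb E|r_n^N(\bx)-r^N(\bx)|\leq\frac{N}{\sqrt{k_n}}+\mathbb E\left[\frac1{k_n}\sum_{i=1}^{k_n}\left|r^N(\bX_{(i)}(\bx))-r^N(\bx)\right|\right],$$
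which tends to 0 by (\ref{domination}). As $|r_n^N-r^N|\leq2N$, the convergence holds in $L_p$ too. Next, Jensen's inequality and (\ref{domination}) yield
$$\limsup_{n\to\infty}\mathbb E|r_n(\bx)-r_n^N(\bx)|^p\leq\frac Cc\,V_df(\bx)g_N(\bx).$$
Case $(i)$ follows from Minkowski's inequality on letting $N\to\infty$.
\medskip

For case $(ii)$, let $R_n(\bx)=\max_{i\leq k_n}\|\bX_{(i)}(\bx)-\bx\|$. Take $\bx$ in the support of $\mu$ such that $r$ is continuous at $\bx$ and the conclusion of Lemma \ref{lower} holds. Fix $0<s\leq1$ and put $a=c_1s/2$. The set $\{\rho_\mu(\bx,\cdot)\leq a\}$ is a neighborhood of $\bx$, so it contains $k_n$ observations with probability tending to 1. When it does and $\mathcal E_n(\bx,a)$ occurs, $R_n(\bx)\leq s$. By (\ref{order}), $R_n(\bx)\to0$ in probability. Hence $k_n^{-1}\sum_{i\leq k_n}r(\bX_{(i)}(\bx))\to r(\bx)$ in probability. This average is the conditional mean of $r_n(\bx)$ given the $\bX_i$'s, and the conditional variance is $\mathcal O(1/k_n)$. Since $Y$ is bounded, the result follows.
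\hfill $\blacksquare$

\paragraph{Proof of Theorem \ref{strong}.} Put $h_n=(k_n/n)^{1/d}$. For an integer $N$, let $S$ be the set of all $\bx$ such that $1/N\leq f(\bx)\leq N$ and
$$N^{-1}\min(\|\by-\bx\|,1)\leq\rho_\mu(\bx,\by)\leq N\|\by-\bx\|\quad\mbox{for all }\by.$$
By (\ref{regular}), $\mu(S)\to1$ as $N\to\infty$. Fix $N$. We claim that, for some constant $K$, the sets $S_n=\{\bx\in S:R_n(\bx)\leq Kh_n\}$ satisfy
\begin{equation}
\label{most}
\mu(S\setminus S_n)\to0\quad\mbox{with probability 1}.
\end{equation}

Let $d\geq2$. Define $b$ by $V_db^d=2N$, and let $f_n(\bx)$ be the number of observations in $\mathcal B_{\bx,bh_n}$ divided by $2Nk_n$. This is a kernel density estimate with $h_n\to0$ and $nh_n^d\to\infty$, and any such estimate satisfies $\int|f_n-f|\to0$ with probability 1 (Devroye \cite{Dev83}). If $\bx\in S$ and the ball holds fewer than $k_n$ observations, then $f_n(\bx)\leq f(\bx)/2$. The set of these $\bx$ thus has $\mu$-measure at most $2\int|f_n-f|$. For the other $\bx\in S$ and $n$ large, the event $\mathcal E_n(\bx,Nbh_n)$ forces $R_n(\bx)\leq2N^2bh_n$. Since $nh_n\geq\sqrt n$, the bound (\ref{order}) is summable in $n$, uniformly in $\bx$. By Fubini's theorem, the $\mu$-measure of the set of $\bx$ for which this event fails tends to 0 with probability 1, and (\ref{most}) follows. For $d=1$, we have $R_n(\bx)\leq2Nh_n$ as soon as each of the two intervals of length $2Nh_n$ with endpoint $\bx$ holds $k_n$ observations, and it suffices to apply the density estimate argument to the two one-sided kernels.
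\medskip

Within $S_n$, no observation has much influence. Indeed, with $C=NV_dK^d$,
\begin{equation}
\label{influence}
\frac1{k_n}\,\mu\{\bx\in S_n:\bX_i\mbox{ is selected at }\bx\}\leq\frac{\mu(S\cap\mathcal B_{\bX_i,Kh_n})}{k_n}\leq\frac Cn.
\end{equation}
Given $\delta>0$, choose a bounded truncation $Y^*$ of $Y$, with regression function $r^*$, and a uniformly continuous function $g$, such that $\mathbb E|Y-Y^*|+\int|r^*-g|\dd\mu\leq\delta$. Write $Y_i=g(\bX_i)+Z_i+\zeta_i$, where $\zeta_i=Y_i^*-r^*(\bX_i)$. Then $\mathbb E|Z_i|\leq\delta$, $\int|r-g|\dd\mu\leq\delta$, and $|\zeta_i|\leq\zeta$ for a constant $\zeta$. By (\ref{influence}),
$$\int_{S_n}|r_n-r|\dd\mu\leq\delta+\sup_{\|\bx-\by\|\leq Kh_n}|g(\bx)-g(\by)|+\frac Cn\sum_{i=1}^n|Z_i|+\mathbf I_n,$$
where $\mathbf I_n=\int_{S_n}|k_n^{-1}\sum_{i\leq k_n}\zeta_{(i)}(\bx)|\,\mu(\mathrm d\bx)$. Given the $\bX_i$'s, the $\zeta_i$'s are independent and centered, so $\mathbf I_n$ has conditional mean at most $\zeta/\sqrt{k_n}$. By (\ref{influence}), changing one $\zeta_i$ changes $\mathbf I_n$ by at most $2\zeta C/n$. McDiarmid's inequality \cite{McDiarmid} gives, for $u>0$,
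$$\mathbb P\left\{\mathbf I_n>\zeta/\sqrt{k_n}+u\right\}\leq\exp\left(-\frac{nu^2}{2\zeta^2C^2}\right),$$
whence $\mathbf I_n\to0$ with probability 1. By the strong law of large numbers, $\limsup_n\int_{S_n}|r_n-r|\dd\mu\leq(1+C)\delta$ with probability 1. Since $\delta$ is arbitrary, (\ref{most}) shows that $\limsup_n\int\min(|r_n-r|,1)\dd\mu\leq\mu(S^c)$ with probability 1. It remains to let $N\to\infty$.
\hfill $\blacksquare$

\section{Proof of the inconsistency theorems}
In this section $d\geq2$. A \emph{rational cube} is a closed axis-parallel cube with rational vertices, an \emph{$L$-cell} is a cube $(\bz+[0,1]^d)/L$ with $\bz\in\mathbb Z^d$, and a \emph{slab} is the closed region between two parallel hyperplanes. We write $\bar\by$ for the vector of the first $d-1$ coordinates of $\by$. A pair $(\mu,A)$ is \emph{admissible} if $\mu$ is a probability measure with bounded density and bounded support, $A\subset[0,1]^d$ is a nonempty finite union of rational cubes, and the density equals a constant $\Delta>0$ on $A$.
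\medskip

Both counterexamples come from iterating the next proposition. It rearranges the mass of $A$ so that, for a prescribed value of $k/n$, most points find most of their neighbors in a set $C$ of small mass.
\begin{pro}
\label{trap}
Let $(\mu,A)$ be admissible and $0<\varepsilon<1/20$. There is a number $\Delta'>0$ such that, for all $t>0$ small enough, one can find an integer $L$ (tending to infinity as $t\downarrow0$), an admissible pair $(\mu',A')$, a compact set $C$, and a weak neighborhood $\mathcal U$ of $\mu'$ with the following properties.
\begin{enumerate}
\item[$(a)$] $A'$ and $C$ are disjoint subsets of $A$, $\mu'(A')\geq(1-4\varepsilon)\mu(A)$, $\mu'(C)=\varepsilon\mu(A)$, and the density of $\mu'$ on $A'$ is $\Delta'$.
\item[$(b)$] $A$ is a union of $L$-cells $I$, each with $\mu'(I)=(1-2\varepsilon)\mu(I)$, and $A'$ avoids their boundaries. On $A^c$, the measure $\mu'-\mu$ is nonnegative and is carried by the complement of $[0,1]^d$.
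\item[$(c)$] If the sample is drawn from any $\tilde\mu\in\mathcal U\cap\mathcal P$, if $\bx\in A'$, and if $t/2\leq k/n\leq t$, then
$$\mathbb E\left[\frac1k\sum_{i=1}^k\mathbf 1_{\{\bX_{(i)}(\bx)\in C\}}\right]\geq1-17\varepsilon.$$
\end{enumerate}
\end{pro}
{\bf Proof of Proposition \ref{trap}}\quad Most of the mass of $A$ is moved to a periodic array of tiny stars, each made of a hub and $M$ leaves. The rest is placed so that sample hyperplanes concentrate near certain fixed hyperplanes, called walls. One wall separates a leaf from its hub, and at least two separate it from all the other mass. The work lies in showing that the remaining sample hyperplanes matter less than a single wall.

\paragraph{The construction.} Let $w=\varepsilon\mu(A)$, and let $\Lambda$ be such that every slab of width $s$ has $\mu$-measure at most $\Lambda s$. Take $M=\lceil\varepsilon^{-3}\rceil$ and an integer $J\geq d$ with
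\begin{equation}
\label{choiceJ}
\frac{2\Delta M}{J}\leq\frac{w}{120d}.
\end{equation}
Put $D=JM$, $Q=J^2$ and $\omega=w^d/(6D^{d-1})$. Split $\{1,\hdots,D\}$ into $J$ blocks of size $M$, and let $I_1,\hdots,I_Q$ be a list in which each block appears $J$ times. With $b$ from Lemma \ref{pattern} and $\kappa_d$ from Lemma \ref{slab}, choose $\eta>0$ so that
\begin{equation}
\label{choiceeta}
3b\eta<\frac1{Q+1},\qquad2\Lambda Db\eta\leq\frac{w}{120d},\qquad80\kappa_d\Delta b\eta\leq w\omega.
\end{equation}
Lemma \ref{pattern} now supplies a prime $K$, integer vectors $\bxi_1,\hdots,\bxi_D$, a number $\delta$, integers $n_{js}$, and cubes $F_{s,i}$, with properties (P1)--(P3). None of these depends on $t$. For small $t$, we can choose a multiple $L$ of $K$ such that $A$ is a union of $L$-cells and
\begin{equation}
\label{choiceL}
m:=\frac{\Delta}{QL^d}\in\left[\frac{t}{\varepsilon^2},\frac{2t}{\varepsilon^2}\right].
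\end{equation}
Set $T=KL$, $W=\omega/T$ and $\phi_j(\bx)=L\,\bxi_j\cdot\bx$. A \emph{wall} is a hyperplane $\{\phi_j=l\}$, $l\in\mathbb Z$, that meets $[0,1]^d$. A last parameter $R\geq2$ will be chosen after $L$. We obtain $\mu'$ from $\mu$ by removing the mass of $A$ and redistributing it as follows.
\begin{itemize}
\item \emph{Stars.} Each $L$-cell $(\bz+[0,1]^d)/L$ in $A$ receives $Q$ stars, indexed by $(\bz,s)$. The star $(\bz,s)$ consists of the \emph{hub} $(\bz+F_{s,0})/L$, with mass $\varepsilon m$, and of the $M$ \emph{leaves} $(\bz+F_{s,i})/L$, $i\in I_s$, with mass $(1-3\varepsilon)m/M$ each. The mass is uniform on each cube.
\item \emph{Guards.} A mass $w$ is spread uniformly on the $6dL^d$ balls of radius $\eta/(dT)$ centered at the points of $L^{-1}\mathbb Z^d$ in $[2,3)^{d-1}\times[-3d,3d)$. On such a ball, each $\phi_j$ differs by less than $\eta$ from its integer value at the center.
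\item \emph{Pivots.} For each $j\leq D$, a mass $w/D$ is given the distribution of the point $\by$ defined by $\bar\by=R\bV$ and $\bxi_j\cdot\by=-1+U/R$, where $(\bV,U)$ is uniform on $[1,2]^{d-1}\times[0,1]$. A point drawn from this component is a pivot of type $j$.
\end{itemize}
Let $C$ be the union of the hubs. Let $\mu^*$ be the measure $\mu'$ without its pivot components, and call a point drawn from $\mu^*$ \emph{ordinary}. The density and the support of $\mu^*$ are bounded uniformly in $L$. Let $\psi$ be the $\mathbb Z^d$-periodic extension of the uniform probability density on $\bigcup_s\bigcup_{i\in I_s}F_{s,i}$. On the leaves, $\mu'$ has density $(1-3\varepsilon)\Delta\psi(L\bx)$, which is a constant $\Delta'$ independent of $t$.
\medskip

The last coordinate of $\bxi_j$ is $K$, and the first is invertible modulo $K$. Hence, for any integers $l$ and $l'$,
\begin{equation}
\label{count}
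\mbox{Card}\left\{\bz\in\mathbb Z^d:\bxi_j\cdot\bz=l,\ \bar\bz\in[l',l'+L)^{d-1}\right\}=L^{d-1}/K.
\end{equation}
A wall is the graph of an affine function of $\bar\by$ with slopes in $(-1,0)$, so above $[2,3)^{d-1}$ it satisfies $|y_d|\leq1+3(d-1)<3d$. By (\ref{count}), the guards centered on any given wall therefore have total mass $w/(6dT)$.
\medskip

Draw $d$ independent points from the mixture $\mu'$, and let $\mathcal H$ be their hyperplane. Call the draw \emph{aligned} if, for some $j$, it consists of $d-1$ pivots of type $j$ and one further point which is either ordinary or a pivot of type $j$. Splitting the probability of separation accordingly, we write
$$\rho_{\mu'}(\bx,\by)=\mathbf A(\bx,\by)+\mathbf B(\bx,\by),$$
where $\mathbf A$ comes from the aligned draws and $\mathbf B$ from the others.

\paragraph{Analysis of $\mathbf A$.} Keep $L$ fixed and let $R\to\infty$, with the same variables $(\bV_i,U_i)$ for all $R$. An aligned draw of type $j$ spans a hyperplane $\{\by:\bxi_j\cdot\by=-1+g(\bar\by)\}$, where $g$ is affine and $g(R\bV_i)=U_i/R$ for each pivot. If there are $d$ pivots, then $g(\bar\by)=g_0(\bar\by/R)/R$ with $g_0$ independent of $R$. The hyperplane then eventually misses $[0,1]^d$, on which $\bxi_j\cdot\by\geq0$. If one point $\bz$ is ordinary, then $\nabla g\cdot(\bV_i-\bar\bz/R)=\mathcal O(1/R)$ for the $d-1$ pivots. As the $\bV_i$ are linearly independent with probability 1, $\nabla g\to0$, and $-1+g\to\bxi_j\cdot\bz$ uniformly on bounded sets. Under $\mu^*$, the variable $\bxi_j\cdot\bz$ has a bounded density. It follows that, uniformly over $\bx,\by\in[0,1]^d$,
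\begin{equation}
\label{limitA}
\mathbf A(\bx,\by)\to\mathbf A_\infty(\bx,\by):=d\left(\frac wD\right)^{d-1}\sum_{j=1}^D\mu^*(Z_j)=W\,\frac{6dT}{w}\sum_{j=1}^D\mu^*(Z_j),
\end{equation}
where $Z_j$ is the slab on which $\phi_j$ lies between $\phi_j(\bx)$ and $\phi_j(\by)$. In particular, each integer lying between $\phi_j(\bx)$ and $\phi_j(\by)$, at distance at least $\eta$ from both, contributes $W$ through the guards of its wall.
\medskip

Let $\bx$ belong to leaf $i$ of the star $(\bz,s)$. If $\by$ belongs to another leaf $i'$ of this star, (P2) gives one such integer for $j=i$ and one for $j=i'$. If $\|\by-\bx\|=\delta/L$, then by (P1) the point $\by$ is in the same cell and $|\phi_j(\bx)-\phi_j(\by)|\geq3$ for some $j$, which again gives two such integers. Thus
\begin{equation}
\label{far}
\mathbf A_\infty(\bx,\by)\geq2W\quad\mbox{in both cases}.
\end{equation}

Now let $\by$ belong to the hub of the star. Put $\vartheta_{js}=0$ if $j\in I_s$, and $\vartheta_{js}=s/(Q+1)$ otherwise. By (P2) and (P3), on the whole star, and hence on $Z_j$, the function $\phi_j$ is within $b\eta$ of
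\begin{equation}
\label{level}
\bxi_j\cdot\bz+n_{js}+\vartheta_{js},
\end{equation}
which is a multiple of $1/(Q+1)$. We bound the three contributions to $\sum_j\mu^*(Z_j)$.
\begin{itemize}
\item By (P2), (P3) and the first inequality of (\ref{choiceeta}), $Z_i$ meets the guards of exactly one wall, and the other $Z_j$ meet no guard. The guards contribute $w/(6dT)$.
\item Each $Z_j$ has width at most $2b\eta/T$. The restriction of $\mu$ to $A^c$ contributes at most $2\Lambda Db\eta/T$.
\item A star $(\bz',s')$ can meet $Z_j$ only if it gives the same value to (\ref{level}). This forces $\vartheta_{js'}=\vartheta_{js}$, which leaves $J$ choices of $s'$ if $j\in I_s$, and one choice otherwise. For each choice, (\ref{count}) leaves at most $L^{d-1}/K$ values of $\bz'$. The stars contribute at most $(MJ+D)mL^{d-1}/K=2\Delta M/(JT)$.
\end{itemize}
By (\ref{choiceJ}) and (\ref{choiceeta}), the total is at most $1.1\,w/(6dT)$, so that
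\begin{equation}
\label{near}
\mathbf A_\infty(\bx,\by)\leq1.1\,W\quad\mbox{for $\by$ in the hub}.
\end{equation}

\paragraph{Analysis of $\mathbf B$.} Let $\Omega\subset\mathbb Z^d\setminus\{\mathbf 0\}$ be the finite set attached to $\psi$ by Lemma \ref{slab}. As in that lemma, say that $\mathcal H$ is \emph{$\tau$-resonant} if, for some $\bq\in\Omega$,
\begin{equation}
\label{resonant}
|\bq\cdot(\by-\bz)|\leq\tau\|\by-\bz\|\quad\mbox{for all }\by,\bz\in\mathcal H.
\end{equation}
We claim that, with constants independent of $\tau$, $L$ and $R$,
\begin{equation}
\label{rare}
\mathbb P\{\mbox{not aligned, }\mathcal H\cap[0,1]^d\neq\emptyset,\ \mathcal H\mbox{ is $\tau$-resonant}\}=\mathcal O(\tau+1/R).
\end{equation}
Fix $\bq\in\Omega$. If the draw contains two ordinary points $\by$ and $\bz$, then (\ref{resonant}) requires $\bq\cdot(\by-\bz)=\mathcal O(\tau)$. This has probability $\mathcal O(\tau)$, by the uniform bounds on $\mu^*$. Any other non-aligned draw contains pivots of two different types, and hence a pivot $\by$ whose type $j$ is such that $\bxi_j$ is not parallel to $\bq$. Apply (\ref{resonant}) to $\by$ and to a point of $\mathcal H\cap[0,1]^d$, and divide by $R$. This gives
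$$(\bar\bq-q_d\,\bar\bxi_j/K)\cdot\bV=\mathcal O(\tau+1/R).$$
The vector in parentheses is fixed and nonzero, and $\bV$ is uniform on a cube. This proves (\ref{rare}).
\medskip

Fix $\tau$ and $R_0$ so that the probability in (\ref{rare}) is at most $1/\|\psi\|_\infty$ for all $L$ and all $R\geq R_0$. Take $t$ so small that Lemma \ref{slab} applies to $\tau$ and $L$. For a star $S$, let $\Gamma(S)$ be the probability that the draw is not aligned and $\mathcal H$ meets the convex hull of $S$. On this event, by (P1), $S$ lies in the slab of width $2b\eta/T$ centered on $\mathcal H$. By Fubini's theorem, Lemma \ref{slab} and (\ref{choiceeta}),
$$\sum_S\mu'(\mbox{leaves of }S)\,\Gamma(S)\leq\Delta\,\frac{2b\eta}{T}\,(3\kappa_d+\kappa_d)\leq\frac{wW}{10}.$$
Let $A'$ be the union of the leaves of the stars with $\Gamma(S)\leq W/10$. By Markov's inequality, the other leaves have total mass at most $w$. Properties $(a)$ and $(b)$ now hold, and
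\begin{equation}
\label{boundB}
\mathbf B(\bx,\by)\leq W/10\quad\mbox{if $\bx\in A'$ and $\by$ is in the same star}.
\end{equation}

\paragraph{The neighbors of a point of $A'$.} Fix $R\geq R_0$ so that the error in (\ref{limitA}) is at most $W/20$. Let $N$ be the closure of the part of $A$ not covered by stars, so that $\mu'(N)=0$. By Lemma \ref{continuity} and the portmanteau theorem, $\mu'$ has a weak neighborhood $\mathcal U$ such that, for all $\tilde\mu\in\mathcal U\cap\mathcal P$, we have $|\rho_{\tilde\mu}-\rho_{\mu'}|\leq W/20$ on $[0,1]^d\times[0,1]^d$, each hub has $\tilde\mu$-measure at least $\varepsilon m/2$, and $\tilde\mu(F\cup N)\leq2m/M$ for each leaf $F$.
\medskip

Let $\bx$ belong to a leaf $F\subset A'$. By (\ref{near}) and (\ref{boundB}), $\rho_{\tilde\mu}(\bx,\cdot)\leq1.3\,W$ on its hub. By (\ref{far}), $\rho_{\tilde\mu}(\bx,\cdot)\geq1.9\,W$ on the other leaves of its star and, by monotonicity along rays, everywhere outside $\mathcal B_{\bx,\delta/L}$. This ball lies in $A$ and meets no other star. So, if $\mathcal E_n(\bx,1.3\,W)$ occurs and the hub holds at least $k$ observations, then all $k$ neighbors of $\bx$ lie in $C\cup F\cup N$. By (\ref{order}), the expected proportion of neighbors outside $C$ is at most
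$$\frac nk\,\frac{2m}{M}+\mathbb P\{\mbox{Binomial}(n,\varepsilon m/2)<k\}+n\exp\left(-\frac{nW}{216d}\right).$$
Suppose that $t/2\leq k/n\leq t$, and recall (\ref{choiceL}). The first term is at most $8\varepsilon$. The binomial variable has mean at least $k/(2\varepsilon)\geq2k$, so the second term is at most $8\varepsilon$ by Chebyshev's inequality. Finally, $n\geq1/t$ and $L^d\leq\Delta n$, whence $nW\geq\omega K^{-1}\Delta^{-1/d}\sqrt n$. The third term is therefore at most $\varepsilon$ when $t$ is small enough. This proves $(c)$.
\hfill $\blacksquare$

\paragraph{The iteration.} Let $\mu_0$ be uniform on $A_0=[0,1]^d$. At step $\ell\geq1$, we apply Proposition \ref{trap} to $\mu_{\ell-1}$ and to a set specified below, with parameters $\varepsilon_\ell$ and $t_\ell$. We denote the output by $\Delta_\ell$, $L_\ell$, $(\mu_\ell,A_\ell)$, $C_\ell$ and $\mathcal U_\ell$. Let $\pi_0=1$, and let $\pi_\ell>0$ be the radius of a closed Prokhorov ball around $\mu_\ell$ contained in $\mathcal U_\ell$. By $(b)$, the Prokhorov distance between $\mu_{\ell-1}$ and $\mu_\ell$ is at most $2\varepsilon_\ell+\sqrt d/L_\ell$. We choose first $\varepsilon_\ell$, and then $t_\ell\leq1/\ell$ among the numbers $k_n/n$, so small that $(L_\ell)$ is increasing and
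$$2\varepsilon_\ell+\sqrt d/L_\ell\leq2^{-\ell}\min_{j<\ell}\pi_j.$$
Then $\mu_\ell$ converges weakly to a probability measure $\mu$ that belongs to every $\mathcal U_\ell$. Provided $\mu\in\mathcal P$, property $(c)$ gives sample sizes $n=n_\ell\to\infty$ for which
\begin{equation}
\label{captured}
\inf_{\bx\in A_\ell}\mathbb E\left[\frac1{k_n}\sum_{i=1}^{k_n}\mathbf 1_{\{\bX_{(i)}(\bx)\in C_\ell\}}\right]\geq1-17\varepsilon_\ell.
\end{equation}
The same is true, for large $\ell$, of any nondecreasing sequence $(k'_n)$ with $k'_n/n\to0$. Indeed, $k'_n/n$ drops by a factor of at most 2 at each step, and so cannot skip $[t_\ell/2,t_\ell]$.

\paragraph{Proof of Theorem \ref{singular}.} At step $\ell$, use the pair $(\mu_{\ell-1},A_{\ell-1})$, and take $\varepsilon_\ell\leq2^{-\ell-2}\varepsilon$. Since $\Delta_\ell$ is known before $t_\ell$ is chosen, we may also require that
\begin{equation}
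\label{gauge}
6^d\Delta_\ell s^d\leq\min\left(\gamma(s),s^d\log(1/s)\right)\quad\mbox{for all }0<s\leq1/L_\ell.
\end{equation}
Let $\sigma_\ell$ and $\nu_\ell$ be the restrictions of $\mu_\ell$ to $A_\ell$ and to $A_\ell^c$. By $(a)$ and $(b)$, the measures $\nu_\ell$ increase to an absolutely continuous measure $\nu$. Hence $\sigma_\ell$ converges weakly to $\sigma=\mu-\nu$. This measure is carried by $A_\infty=\bigcap_\ell A_\ell$, and its mass is at least $\prod_\ell(1-4\varepsilon_\ell)\geq1-\varepsilon$.
\medskip

Let $I$ be an $L_{\ell+1}$-cell. By $(b)$, $\sigma_{\ell+1}(I)\leq\Delta_\ell L_{\ell+1}^{-d}$. For $j>\ell$, the set $A_j$ avoids the boundary of $I$, so $A_j\cap I$ is a union of $L_{j+1}$-cells and $\sigma_{j+1}(I)\leq\sigma_j(I)$. If $1/L_{\ell+1}\leq s\leq1/L_\ell$, an open ball of radius $2s$ meets at most $(6sL_{\ell+1})^d$ cells $I$. Passing to the weak limit, we get $\sigma(\mathcal B_{\bx,s})\leq6^d\Delta_\ell s^d$ for all $\bx$. By (\ref{gauge}) and the definition of Hausdorff measures, $\sigma$ vanishes on sets of dimension less than $d$ and on sets of zero $\gamma$-Hausdorff measure. So does $\nu$, since these sets are Lebesgue null. In particular, $\mu\in\mathcal P$.
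\medskip

Finally, $r=0$ on $A_\infty\subset A_\ell$ and $r=1$ on $C_\ell$. By (\ref{captured}), $\mathbb E|r_{n_\ell}(\bx)-r(\bx)|\geq1-17\varepsilon_\ell$ for all $\bx\in A_\infty$.
\hfill $\blacksquare$

\paragraph{Proof of Theorem \ref{unbounded}.} Fix disjoint rational cubes $E_1,E_2,\hdots$ in $[0,1]^d$, with volumes $\alpha_\ell$, and put $y_\ell=\ell/\alpha_\ell$. At step $\ell$, use the pair $(\mu_{\ell-1},E_\ell)$, which is admissible because the density on $E_\ell$ is still 1. Take $\varepsilon_\ell$ so small that $\varepsilon_\ell(y_\ell+\Phi(y_\ell))\leq2^{-\ell}$. Step $\ell$ moves a mass of at most $\alpha_\ell$, and $\sum_\ell\alpha_\ell\leq1$. Thus $\mu_\ell\to\mu$ in total variation, and $\mu$ has a density. By $(b)$, $\mu=\mu_\ell$ on $E_\ell$.
\medskip

Let $r=\sum_\ell y_\ell\mathbf 1_{C_\ell}$ and $Y=r(\bX)$. Then $\mathbb E[Y+\Phi(Y)]\leq\Phi(0)+1$. Since $r\geq0$ and $r=0$ on $A_\ell$, inequality (\ref{captured}) gives
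$$\mathbb E|r_{n_\ell}(\bX)-r(\bX)|\geq(1-4\varepsilon_\ell)\alpha_\ell\,(1-17\varepsilon_\ell)y_\ell\geq\ell/10,$$
which tends to infinity.
\hfill $\blacksquare$

\section{Some technical lemmas}
In the first three lemmas, $\mu\in\mathcal P$ and $\mathcal H=\mathcal H(\bX_1,\hdots,\bX_d)$. Note that the first lemma holds Lebesgue-almost everywhere, whereas the second holds $\mu$-almost everywhere. A density allows us to use them together.
\begin{lem}
\label{upper}
For Lebesgue-almost all $\bx$, there is $C_1<\infty$ such that $\mathbb P\{\mathcal H\cap\mathcal B_{\bx,s}\neq\emptyset\}\leq C_1s$ for all $s>0$.
\end{lem}
{\bf Proof of Lemma \ref{upper}}\quad For a Borel set $E$, let $\nu(E)$ be the expected $(d-1)$-dimensional volume of $\mathcal H\cap E$. The measure $\nu$ is finite on balls, so $\nu(\mathcal B_{\bx,s})/s^d$ has a finite limit as $s\downarrow0$ for Lebesgue-almost all $\bx$ \cite[Chapter 2]{Mattila}. A hyperplane that meets $\mathcal B_{\bx,s}$ cuts $\mathcal B_{\bx,2s}$ in a set of volume at least $V_{d-1}s^{d-1}$. Hence
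$$\mathbb P\{\mathcal H\cap\mathcal B_{\bx,s}\neq\emptyset\}\leq\frac{\nu(\mathcal B_{\bx,2s})}{V_{d-1}s^{d-1}}=\mathcal O(s)\quad\mbox{as }s\downarrow0.$$
For $s$ bounded away from 0, the claim is trivial.
\hfill $\blacksquare$

\begin{lem}
\label{lower}
For $\mu$-almost all $\bx$, there is $c_1>0$ such that $\rho_\mu(\bx,\by)\geq c_1\min(\|\by-\bx\|,1)$ for all $\by$.
\end{lem}
{\bf Proof of Lemma \ref{lower}}\quad For a probability measure $\nu$ on the circle $\mathbb R/\pi\mathbb Z$, let $a_\nu(\theta)$ be the infimum of $\nu(I)/|I|$ over the proper closed arcs $I$ of positive length that contain $\theta$. Then $a_\nu>0$ $\nu$-almost everywhere. Indeed, a compact subset of $\{a_\nu<\varepsilon\}$ is covered by finitely many open arcs with $\nu(I)<\varepsilon|I|$. A minimal subcover covers no point more than twice, so $\nu\{a_\nu<\varepsilon\}\leq2\pi\varepsilon$.
\medskip

Let $d\geq2$ and $Z=(\bX_1,\hdots,\bX_{d-1})$. The hyperplanes containing the affine hull of $Z$ are parametrized by an angle in $\mathbb R/\pi\mathbb Z$. For $\bx$ outside this hull, let $\theta_Z(\bx)$ be the angle of $\mathcal H(Z,\bx)$. The map $\theta_Z$ is smooth, and its gradient at $\bx$ is a nonzero normal vector of $\mathcal H(Z,\bx)$. Let $\nu_Z$ be the image of $\mu$ under $\theta_Z$. By the first paragraph and Fubini's theorem, for $\mu$-almost all $\bx$, we have $a_{\nu_Z}(\theta_Z(\bx))>0$ with probability 1.
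\medskip

Fix such an $\bx$, and let $\by_l\to\bx$ with $(\by_l-\bx)/\|\by_l-\bx\|\to\bv$. Given $Z$, for $l$ large, $\mathcal H$ meets the segment $[\bx,\by_l]$ exactly when $\theta_Z(\bX_d)$ belongs to the arc $\theta_Z([\bx,\by_l])$. Since $\mathcal H$ contains a given point with probability 0, Fatou's lemma yields
$$\liminf_{l\to\infty}\frac{\rho_\mu(\bx,\by_l)}{\|\by_l-\bx\|}\geq\mathbb E\left[a_{\nu_Z}(\theta_Z(\bx))\,|\nabla\theta_Z(\bx)\cdot\bv|\right].$$
The right-hand side is positive, because $\bx,\bx+\bv,\bX_1,\hdots,\bX_{d-1}$ are affinely independent with probability 1. By compactness of the unit sphere, $\liminf_{\by\to\bx}\rho_\mu(\bx,\by)/\|\by-\bx\|>0$. For $d=1$, the same argument applies with $\arctan$ in place of $\theta_Z$. Monotonicity along rays completes the proof.
\hfill $\blacksquare$

\begin{lem}
\label{continuity}
The function $\rho_\mu$ is continuous. If $\mu_l\in\mathcal P$ and $\mu_l\to\mu$ weakly, then $\rho_{\mu_l}\to\rho_\mu$ uniformly on compact sets.
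\end{lem}
{\bf Proof of Lemma \ref{continuity}}\quad Let $\bx_l\to\bx$ and $\by_l\to\by$. By Skorokhod's theorem, we may realize $d$ independent draws from each $\mu_l$ so that they converge to $\bX_1,\hdots,\bX_d$ with probability 1. With probability 1, the limit points are affinely independent and $\mathcal H$ avoids $\bx$ and $\by$, so the indicators of separation converge. Thus $\rho_{\mu_l}(\bx_l,\by_l)\to\rho_\mu(\bx,\by)$, which implies both claims.
\hfill $\blacksquare$

\begin{lem}
\label{ustat}
Let $n>d$ and $a>0$. Among the $d$-element subsets of $n-1$ independent and identically distributed observations, let $U$ be the proportion that have a given measurable property. Then
\begin{align*}
\mathbb P\{U\geq7a/6\}&\leq e^{-na/(216d)}\quad\mbox{if }\mathbb EU\leq a,\\
\mathbb P\{U\leq7a/6\}&\leq e^{-na/(216d)}\quad\mbox{if }\mathbb EU\geq4a/3.
\end{align*}
\end{lem}
{\bf Proof of Lemma \ref{ustat}}\quad Let $l=\lfloor(n-1)/d\rfloor\geq n/(2d)$. Following Hoeffding \cite[Section 5]{Hoeffding}, write $lU$ as the average, over all permutations of the observations, of the number of successes among $l$ disjoint blocks. By Jensen's inequality, the moment generating function of $lU$ is at most that of a Binomial$(l,\mathbb EU)$ variable. The multiplicative Chernoff bounds therefore apply. With relative deviations $1/6$ and $1/8$, they give $e^{-la/108}$ and $e^{-la/96}$, respectively.
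\hfill $\blacksquare$

\begin{lem}
\label{pattern}
Let $D\geq d\geq2$, and let $I_1,\hdots,I_Q$ be subsets of $\{1,\hdots,D\}$. There is a number $b\geq1$ such that, for every $\eta>0$, one can find a prime $K$, pairwise nonparallel vectors $\bxi_1,\hdots,\bxi_D\in\{1,\hdots,K-1\}^{d-1}\times\{K\}$, a number $\delta>0$, integers $n_{js}$, and disjoint congruent rational cubes $F_{s,i}$ $(1\leq s\leq Q$, $i\in I_s\cup\{0\})$ with the following properties, where $F_s=\bigcup_iF_{s,i}$.
\begin{enumerate}
\item[{\rm(P1)}] The diameter of $F_s$ is at most $b\eta/K$. Its closed $\delta$-neighborhood lies in $(0,1)^d$ and meets no other $F_{s'}$. Moreover, $\max_j|\bxi_j\cdot\bv|\geq3$ whenever $\|\bv\|=\delta$.
\item[{\rm(P2)}] If $j\in I_s$, then $\bxi_j\cdot\bx-n_{js}$ belongs to $[\eta,b\eta]$ for $\bx\in F_{s,j}$, and to $[-b\eta,-\eta]$ for $\bx\in F_s\setminus F_{s,j}$.
\item[{\rm(P3)}] If $j\notin I_s$, then $|\bxi_j\cdot\bx-n_{js}-s/(Q+1)|\leq b\eta$ for $\bx\in F_s$.
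\end{enumerate}
\end{lem}
{\bf Proof of Lemma \ref{pattern}}\quad Choose distinct vectors $\bu_1,\hdots,\bu_D\in(0,1)^{d-1}\times\{1\}$ that span $\mathbb R^d$. Put $\bv_0=\mathbf 0$, $\bv_j=B\bu_j/\|\bu_j\|$ and $\beta_j=B\|\bu_j\|-2$. Since the $\bu_j$ are pairwise nonparallel, we may fix $B\geq4$ so large that
\begin{equation}
\label{tangent}
\bu_j\cdot\bv_j-\beta_j=2\quad\mbox{and}\quad\bu_j\cdot\bv_i-\beta_j\leq-2\quad(0\leq i\leq D,\ i\neq j).
\end{equation}
Set $b=2B\sqrt d+1$. Choose $\bp_1,\hdots,\bp_Q\in(0,1)^d$ whose first coordinates $p_{1,1},\hdots,p_{Q,1}$, together with 1, are linearly independent over $\mathbb Q$. Choose $\delta$ so that the balls $\mathcal B_{\bp_s,2\delta}$ are disjoint and lie in $(0,1)^d$.
\medskip

Given $\eta$, let $\theta_{js}=-\eta\beta_j$ if $j\in I_s$, and $\theta_{js}=s/(Q+1)$ otherwise. By Kronecker's theorem \cite[Chapter 23]{HW}, the positive integer multiples of $(p_{1,1},\hdots,p_{Q,1})$ are dense in $\mathbb R^Q/\mathbb Z^Q$. So, for some $l_0$, the first $l_0$ multiples form an $\eta/2$-net for the supremum distance. For every prime $K$, we can therefore add an integer between 1 and $l_0$ to the first coordinate of $\lfloor K\bu_j\rfloor$ and obtain a vector $\bxi_j$ such that, for suitable integers $n_{js}$,
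$$|\bxi_j\cdot\bp_s-n_{js}-\theta_{js}|\leq\eta/2\quad\mbox{for all }s.$$
As $l_0$ does not depend on $K$, we have $\bxi_j/K\to\bu_j$ as $K\to\infty$. Thus, for large $K$, the $\bxi_j$ have the stated form, are pairwise nonparallel, and satisfy the last claim of (P1).
\medskip

Let $F_{s,i}$ be a cube of a fine rational grid that contains $\bp_s+\eta\bv_i/K$. Taking $K$ large and then the grid fine enough, we ensure that the cubes are disjoint, that $F_s$ lies in $\mathcal B_{\bp_s,\delta}$ and has diameter at most $(2B+1)\eta/K$, and that
$$|\bxi_j\cdot\bx-n_{js}-\theta_{js}-\eta\,\bu_j\cdot\bv_i|\leq\eta\quad\mbox{for all $j$ and all }\bx\in F_{s,i}.$$
This gives (P1). Properties (P2) and (P3) follow from (\ref{tangent}), since $\beta_j$ and $|\bu_j\cdot\bv_i|$ lie in $[0,B\sqrt d]$.
\hfill $\blacksquare$

\begin{lem}
\label{slab}
Let $d\geq2$ and $\kappa_d=V_{d-1}d^{(d-1)/2}$. Let $\psi\geq0$ be bounded, $\mathbb Z^d$-periodic and Riemann integrable, with mean 1. For a slab $Z$ of width $s$, put $\mathbf J(Z)=\int_{Z\cap[0,1]^d}\psi(L\bx)\dd\bx$. Then $\mathbf J(Z)\leq\|\psi\|_\infty\kappa_ds$. Moreover, there is a finite set $\Omega\subset\mathbb Z^d\setminus\{\mathbf 0\}$ such that, for each $\tau>0$ and all $L\geq L_0(\psi,\tau)$,
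$$\mathbf J(Z)\leq3\kappa_ds$$
whenever $Z$ is parallel to a hyperplane that is not $\tau$-resonant in the sense of (\ref{resonant}).
\end{lem}
{\bf Proof of Lemma \ref{slab}}\quad Slice $Z$ into parallel hyperplanes. Each of them meets $[0,1]^d$ inside a $(d-1)$-dimensional ball $\mathcal B$ of radius $\sqrt d$ and volume $\kappa_d$, which proves the first bound.
\medskip

Majorize $\psi$ by a continuous periodic function of mean at most $3/2$. By uniform approximation, there is then a real trigonometric polynomial
$$\Psi(\bx)=c_{\mathbf 0}+\sum_{\bq\in\Omega}c_{\bq}e^{2\pi\mathrm i\,\bq\cdot\bx}\geq\psi(\bx),\qquad c_{\mathbf 0}\leq2.$$
If the slices are not $\tau$-resonant, the orthogonal projection of each $\bq\in\Omega$ on their direction space has norm greater than $\tau$. The Fourier transform of the indicator of a ball vanishes at infinity. Hence the average of $e^{2\pi\mathrm iL\bq\cdot\bx}$ over $\mathcal B$ tends to 0 as $L\to\infty$, uniformly over all such slices. For large $L$, the average of $\Psi(L\bx)$ over $\mathcal B$ is thus at most 3. Since $\Psi\geq\psi\geq0$, integrating over the slices gives the second bound.
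\hfill $\blacksquare$

\end{document}
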